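# A Short Proof of the FPTAS for Certification Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A certifier who sells quality labels in a competitive market faces a non-linear pricing problem with single-crossing, possibly non-monotone valuations. Haupt, Immorlica and Lucier gave an additive FPTAS for this problem, with or without a limit on the number of labels. We give a short proof of their theorem. We round only the quantities that buyers receive, and recompute prices from indifference conditions. A brief induction shows that no buyer gains from this change, so the certifier loses at most the value that rounding destroys. The proof uses no structural property of optimal menus. For unrestricted menus, the resulting algorithm runs in time $O(1/\epsilon^2)$.

## 1 Introduction

The buyer of a carbon credit cannot inspect the forest behind it, and a shopper cannot tell how an egg was farmed. Both rely on labels that producers purchase from a certifier. The certifier must decide which grades to offer and what to charge for each. These decisions interact, since an inexpensive low grade draws customers away from the higher ones.

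Haupt, Immorlica and Lucier (2023), henceforth HIL, study this problem when certified goods trade in a competitive market. They reduce it to pricing a divisible good for one buyer of unknown type. Their main theorem is an FPTAS for that pricing problem. If marginal values are bounded above by $\lambda$, a menu with revenue within $\lambda\epsilon$ of the optimum can be computed in time polynomial in $\lambda$ and $1/\epsilon$. The same holds when both the menu and the benchmark are limited to $k$ quality levels.

Why is it not enough to search over a grid? A slight change to a menu can send many buyers to a much cheaper item. HIL control such switches in stages. They prove that optimal prices can be taken to be monotone, and use this to thin the menu to a bounded size. They then round quantities geometrically, rescale and round prices, and add discounts that grow along the menu. Finally, they run a dynamic program over quantities and prices, with a second table to detect items that lose all their buyers.

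Our proof removes the need to control switches. We split the buyers into $n$ blocks of equal probability and assign each block a multiple of $1/n$. Each upgrade is priced so that the type at the boundary between two blocks is indifferent to it. Every block then buys what it was assigned, and the best assignment is a longest path.

It remains to compare these menus with an arbitrary one. Give each block the quantity that its lowest type was buying, rounded down. Single-crossing implies that no buyer is better off than before. Payment is value minus utility, so payments fall by no more than values do, which is at most $2\lambda/n$ on average.

This one comparison replaces the monotonicity, menu-size and discretization lemmas of HIL (their Lemmas 4.5, 4.8 and 4.9). It treats finite and infinite menus alike, never adds a quality level, and does not require an optimal menu to exist. It also works on a grid of width about $\epsilon$ rather than $\epsilon^2$.

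### 1.1 Related Literature

The theorem we prove is Theorem 4.7 of HIL, numbered as in the arXiv version of January 2023. We know of no other proof of it at this level of generality.

Our tools come from the theory of screening (Mussa and Rosen 1978; Spence 1980; Maskin and Riley 1984; Wilson 1993). Pricing a monotone allocation by adjacent indifference conditions, as in Lemma 3.2, is standard there. So is the principle that reducing one type's quantity reduces the rents of higher types. Our contribution is Lemma 3.3, which turns that principle into the entire error analysis, with no smoothness in the type and no regularity of the prior. Bergemann, Yeh and Zhang (2021) bound the loss from finite menus under more specific functional forms.

The dynamic program is also of a known kind. Wu, Tawarmalani and Kannan (2019) solve single-crossing pricing with finitely many types and quantities as a shortest-path problem, and extend the approach to Spence's quantity-discount problem. Closest to our algorithm, Balcan, Pagare and Singh (2026) use a recursion of the same form on a grid of quantiles and qualities. They design a menu jointly with a signaling scheme, for valuations linear in quality, on a grid whose width is quadratic in the target error. Liu, Ma and Xiao (2026) compute menus of limited size for a two-sided platform with linear values and costs proportional to a common function, which they convexify. Neither of the last two papers covers general single-crossing valuations.

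Finally, the supplementary result in Section 4 uses the profit-sharing discount of Madarász and Prat (2017). It is a relative of the price discount attributed to Nisan (see Balcan, Blum, Hartline and Mansour 2005).

### 1.2 Outline

Section 2 sets up the pricing problem and recalls its connection to certification. Section 3 proves the theorem. Section 4, which that proof does not use, shows that the algorithm can also be run from purchase probabilities alone.

## 2 Model

**Buyer.** A buyer has a real-valued type $\theta$, drawn from a prior with quantile function $Q$. We write $\theta=Q(s)$, where the *rank* $s$ is uniform on $(0,1)$ and $Q$ is non-decreasing. Her utility for quantity $q\in[0,1]$ at price $p$ is $v(q;\theta)-p$. The valuation is concave in $q$, need not be monotone, and has $v(0;\theta)=0$. It satisfies *single-crossing*:

$$
v(b;\theta)-v(a;\theta)\ \text{ is strictly increasing in }\theta\text{ whenever }a<b. \tag{1}
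$$

We make the same assumption on marginal values as HIL.

**Assumption 2.1.** *For some $\lambda>0$, every type satisfies $\frac{d}{dq}v(0;\theta)<\lambda$.*

We use concavity and Assumption 2.1 only through their consequence

$$
v(b;\theta)-v(a;\theta)\le\lambda(b-a)\qquad\text{for all }a\le b. \tag{2}
$$

**Seller.** Supplying quantity $q$ costs $C(q)=c\cdot\mathbf 1[q>0]$, where $c\ge0$. A *menu* $M$ is a set of items $(q,p)$ that includes $(0,0)$ and in which every type has a best item. Its *size* is the number of distinct positive quantities it offers, which may be infinite. If type $\theta$ chooses $(q(\theta),p(\theta))$, the seller's revenue net of cost is

$$
\operatorname{Rev}(M)=\mathbb E\big[p(\theta)-C(q(\theta))\big].
$$

Let $\operatorname{OPT}_k$ be the supremum of revenue over menus of size at most $k$, where $k=\infty$ means no restriction. If the prior is atomless, as in the market of HIL, ties may be broken arbitrarily. We also allow atoms, in which case ties are broken in the seller's favor.

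**Observation 2.2.** *For every menu, $q(\theta)$ is non-decreasing in $\theta$.*

Indeed, by (1), if a type weakly prefers the larger of two items, then every higher type strictly prefers it.

**Computation.** We count arithmetic operations and evaluations of $v$ and $Q$ at unit cost. The algorithm of HIL instead takes indifferent types and purchase probabilities as given. Section 4 covers that form of access.

**Certification.** The theorem concerns the pricing problem above, but we recall how that problem arises (HIL, Proposition 4.1). The consumer of rank $s$ values quality $q$ at $f(q;s)$, and the producer of rank $s$ makes it at cost $g(q;s)$. Both $f$ and $-g$ are concave, vanish at $0$, and satisfy (1). A menu item $(q,p)$ certifies quality $q$ for a fee $p$, and verification costs $c$.

In equilibrium each listed quality has a market price $\pi(q)$. Consumers maximize $f-\pi$ and producers maximize $\pi-g-p$. The qualities demanded and supplied are both non-decreasing in rank, and they have the same distribution because the market clears. They therefore agree at almost every rank, where the common quality maximizes the sum $f-g-p$. The certifier thus faces a buyer with valuation $v=f-g$.

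## 3 An FPTAS for Revenue

In this section we prove the theorem of HIL, with a running time that does not depend on $\lambda$.

**Theorem 3.1.** *Let $\epsilon\in(0,1)$ and $k\in\{1,2,\dots\}\cup\{\infty\}$. Under Assumption 2.1, one can compute a menu of size at most $k$ with revenue at least $\operatorname{OPT}_k-\lambda\epsilon$. The running time is $O(\epsilon^{-2})$ if $k=\infty$, and $O(\min\{k,1/\epsilon\}\,\epsilon^{-2})$ otherwise.*

### 3.1 Pricing a Schedule

We begin with the menus over which we will search. Fix an integer $n\ge2$. For $0\le i<n$, *block* $i$ consists of the buyers with rank in $(i/n,(i+1)/n]$, and has probability $1/n$. Define *cutoffs* $\theta_i=Q(i/n)$ for $0<i<n$, and put $\theta_0=-\infty$ and $\theta_n=\infty$. A buyer in block $i$ has $\theta_i\le\theta\le\theta_{i+1}$.

A *schedule* $y$ is a sequence $0=y_0\le y_1\le\dots\le y_{n-1}\le1$ of multiples of $1/n$. Its menu $M_y$ consists of the items $(y_i,t_i)$, where

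$$
t_0=0,\qquad t_i=t_{i-1}+v(y_i;\theta_i)-v(y_{i-1};\theta_i). \tag{3}
$$

Write $u_i(\theta)=v(y_i;\theta)-t_i$ for the utility from item $i$, so that (3) says $u_i(\theta_i)=u_{i-1}(\theta_i)$. If each block $i$ buys item $i$, the revenue is

$$
R(y)=\frac1n\sum_{i=0}^{n-1}\big(t_i-C(y_i)\big).
$$

**Lemma 3.2.** *Every schedule $y$ satisfies $\operatorname{Rev}(M_y)\ge R(y)$.*

*Proof.* If $y_j=y_{j-1}$, then items $j$ and $j-1$ coincide. Otherwise, by (1) and (3), the difference $u_j(\theta)-u_{j-1}(\theta)$ has the sign of $\theta-\theta_j$. For a buyer in block $i$, the sequence $u_j(\theta)$ therefore weakly rises until $j=i$ and weakly falls afterwards. So item $i$ is a best item for her, and it is the only one unless $\theta$ is a cutoff. Ties at cutoffs either have probability zero or are broken in the seller's favor. ∎

### 3.2 Rounding a Menu

We next show that schedules lose little against any menu. The idea is that a buyer's advantage over a lower type grows with the quantity that type receives. Reducing quantities therefore leaves every buyer with weakly less utility.

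**Lemma 3.3.** *For every menu $M$ there is a schedule $y$ such that the size of $M_y$ is at most that of $M$, and $R(y)\ge\operatorname{Rev}(M)-2\lambda/n$.*

*Proof.* Let type $\theta$ choose $(q(\theta),p(\theta))$ from $M$ and obtain utility $U(\theta)\ge0$. Put $x_i=q(\theta_i)$ for $0<i<n$, with $x_0=0$ and $x_n=1$. Let $y_i$ be $x_i$ rounded down to a multiple of $1/n$. By Observation 2.2, $y$ is a schedule. Each of its positive values is the rounding of a positive quantity in $M$, so the size does not increase.

We claim that for $0\le i<n$,

$$
u_i(\theta)\le U(\theta)\qquad\text{for all }\theta\ge\theta_i. \tag{4}
$$

This holds for $i=0$ because $u_0=0$. For $i\ge1$ and $\theta\ge\theta_i$,

$$
U(\theta)-U(\theta_i)\ \ge\ v(x_i;\theta)-v(x_i;\theta_i)\ \ge\ v(y_i;\theta)-v(y_i;\theta_i)\ =\ u_i(\theta)-u_i(\theta_i).
$$

The first inequality holds because $\theta$ could choose the item that $\theta_i$ chooses from $M$. The second follows from (1), since $x_i\ge y_i$. By induction, $U(\theta_i)\ge u_{i-1}(\theta_i)=u_i(\theta_i)$. Adding this to the display proves (4).

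Now take a buyer in block $i$. By Observation 2.2, $y_i\le q(\theta)\le x_{i+1}$. In particular $C(y_i)\le C(q(\theta))$. Applying (4) and then (2),

$$
p(\theta)-t_i\ \le\ v(q(\theta);\theta)-v(y_i;\theta)\ \le\ \lambda\big(q(\theta)-y_i\big)\ \le\ \lambda\Big(x_{i+1}-x_i+\frac1n\Big).
$$

Averaging over the blocks gives

$$
\operatorname{Rev}(M)-R(y)\ \le\ \frac\lambda n\sum_{i=0}^{n-1}\Big(x_{i+1}-x_i+\frac1n\Big)\ =\ \frac{2\lambda}n.\qquad∎
$$

### 3.3 Optimizing over Schedules

All that is left is to find the best schedule.

*Proof of Theorem 3.1.* Take $n=\lceil2/\epsilon\rceil$. The size of $M_y$ is the number of strict increases in $y$. Let $y$ maximize $R$ among schedules with at most $k$ strict increases. Lemmas 3.2 and 3.3 give

$$
\operatorname{Rev}(M_y)\ \ge\ R(y)\ \ge\ \operatorname{OPT}_k-\lambda\epsilon .
$$

To compute $y$, note that the $i$-th increment in (3) appears in $n-i$ prices. Hence

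$$
nR(y)=\sum_{i=1}^{n-1}w_i(y_{i-1},y_i),\qquad w_i(a,b)=(n-i)\big(v(b;\theta_i)-v(a;\theta_i)\big)-C(b).
$$

Let $T[i,b,j]$ be the largest sum of the first $i$ terms, over initial segments of schedules that end at $y_i=b$ and have exactly $j$ strict increases. Set $T[0,0,0]=0$, and set all other entries with $i=0$ or $j<0$ to $-\infty$. With $a$ and $b$ ranging over multiples of $1/n$ in $[0,1]$,

$$
T[i,b,j]=\max_{a\le b}\Big\{T\big[i-1,\ a,\ j-\mathbf 1[a<b]\big]+w_i(a,b)\Big\}.
$$

We recover $y$ by tracing back from the largest entry with $i=n-1$ and $j\le\min\{k,n\}$.

There are $O(\min\{k,n\}\,n^2)$ entries, each a maximum of at most $n+1$ terms, so the time is polynomial. For the stated bound, observe that $w_i(a,b)$ is a function of $a$ plus a function of $b$. For fixed $i$ and $j$, a running maximum over $a<b$ then gives each entry in constant time. If $k=\infty$ we drop the index $j$, leaving $O(n^2)$ entries. ∎

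## 4 Computing from Purchase Probabilities

What if the seller cannot evaluate $v$ and $Q$ directly? The dynamic program of HIL uses the probability that the buyer prefers one item to another, namely

$$
D(a,b,z)=\Pr\big[v(b;\theta)-v(a;\theta)\ge z\big]\qquad(a<b).
$$

These probabilities suffice for our algorithm too. We estimate the price increments by bisection and absorb the error with the discount of Madarász and Prat (2017). This also removes the convention on ties.

**Proposition 4.1.** *Given only $\lambda$ and queries to $D$, the size and revenue guarantees of Theorem 3.1 can be met in time polynomial in $1/\epsilon$, for any prior and any tie-breaking rule.*

*Proof.* Take $n=\lceil5/\epsilon\rceil$. For grid points $a\le b$, the function $h(s)=v(b;Q(s))-v(a;Q(s))$ is non-decreasing. Define $d_i(a,b)=\inf_{s>i/n}h(s)$. Then $d_i(a,a)=0$ and $h(i/n)\le d_i(a,b)\le\lambda(b-a)$. For $a<b$, we have $z\le d_i(a,b)$ exactly when $D(a,b,z)\ge1-i/n$.

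Replace the $i$-th increment in (3) by $d_i(y_{i-1},y_i)$, and call the resulting prices and objective $\bar t_i$ and $\bar R$. Item $i$ is still a best item for block $i$, because $h(s)-d_j(a,b)$ is non-negative for $s>j/n$ and non-positive otherwise. Also $t_i\le\bar t_i\le\lambda$. Lemma 3.3 made no assumption on ties, so the maximum of $\bar R$ over schedules with at most $k$ strict increases is at least $\operatorname{OPT}_k-2\lambda/n$.

A schedule with an increment below $-n\lambda$ has one price below $-(n-1)\lambda$ and all others at most $\lambda$. It is therefore worse than the zero schedule. We detect such increments with one query each and forbid them. The others lie in $[-n\lambda,\lambda]$. For $a<b$, bisection estimates each from below to within $\lambda/n^3$, using $O(\log n)$ queries.

Run the recursion of Section 3.3 on these estimates, evaluating each maximum directly. It returns a schedule $y$ with prices $\tilde t_i\in[\bar t_i-\lambda/n^2,\ \bar t_i]$. The margins $m_i=\tilde t_i-C(y_i)$ have an average $m$ satisfying $\operatorname{OPT}_k-3\lambda/n\le m\le\lambda$.

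Offer quantity $y_i$ at price $\tilde t_i-m_i/n$. Equal quantities have equal prices, and quantity $0$ remains free. Suppose a buyer in block $i$ chooses item $j$. Before the discount she preferred item $j$ to item $i$ by at most $\lambda/n^2$, so $m_j/n\ge m_i/n-\lambda/n^2$. The seller earns $(1-1/n)\,m_j$ from her. The revenue is therefore at least

$$
\Big(1-\frac1n\Big)\Big(m-\frac\lambda n\Big)\ \ge\ m-\frac{2\lambda}n\ \ge\ \operatorname{OPT}_k-\frac{5\lambda}n\ \ge\ \operatorname{OPT}_k-\lambda\epsilon.\qquad∎
$$
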